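# The modified Euler scheme for fractional SDEs with any H > 1/4: uniform Malliavin bounds and exact rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** León, Liu and Tindel proved that the Malliavin derivatives of the modified Euler scheme for a fractional SDE are bounded uniformly in the step size when $H>1/3$. We extend this to $H>1/4$, with a tail estimate, and show that it fails for $H\le1/4$. We also prove that the derivatives converge at rate $n^{1/2-2H}$ and that the weak error is $O(n^{1-4H})$. Under Hörmander's condition the second rate holds in total variation. Both rates are attained.

## 1. Introduction

Let $x$ be a $d$-dimensional fractional Brownian motion (fBm) on $[0,T]$ with Hurst parameter $H<1/2$, and write $x_{st}=x_t-x_s$. Repeated indices are summed from $1$ to $d$. For $H>1/4$ consider the rough differential equation
$$dy_t=V_0(y_t)\,dt+V_i(y_t)\,dx^i_t,\qquad y_0=a\in\mathbb R^m .$$
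Put $\Delta=T/n$, $t_k=k\Delta$ and $\pi_n=\{t_0,\dots,t_n\}$. The modified Euler scheme of Hu, Liu and Nualart [HLN] is given by $y_0^n=a$ and
$$y^n_{t_{k+1}}=y^n_{t_k}+V_0(y^n_{t_k})\Delta+V_i(y^n_{t_k})x^i_{t_kt_{k+1}}+W(y^n_{t_k})\Delta^{2H},\qquad W=\tfrac12\,\partial V_j\,V_j .$$
Let $\phi^n_{st}(a)$ be the value at time $t$ of the scheme started from $a$ at time $s$.

We write $\mathcal H$ for the Hilbert space of Wiener integrands of $x$, $D$ for the Malliavin derivative, $\mathbb D^{r,p}$ for the Malliavin–Sobolev spaces, and $\|D^LF\|$ for the norm in $\mathcal H^{\otimes L}$. By isometry, this is the Cameron–Martin norm used in [LLT1]. The notation $V\in C_b^r$ refers to all of $V_0,\dots,V_d$. Throughout,
$$\kappa=2H-\tfrac12 .$$

### Previous results

For this scheme with multidimensional noise and $H<1/2$, the results we know of all assume $H>1/3$.

* León, Liu and Tindel [LLT1, LLT2] bound $\|D^Ly^n_t\|$ in every $L^p$, uniformly in $n$, for $V\in C_b^{L+2}$.
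* In [LLT2] they obtain the weak rate $n^{1-4H+\varepsilon}$ for $V$ and test functions in $C_b^4$. They state their belief that the exponent is optimal.
* Liu and Tindel [LT] identify the strong order $n^{-\kappa}$ and prove a limit theorem for the error. Aida and Naganuma [AN] obtain $L^p$ rates on dyadic grids.

For $H>1/4$, the strong rate $n^{-\kappa+\varepsilon}$ is known for Wong–Zakai approximations and for higher-order schemes [FR, BFRS, Hua]. For Wong–Zakai approximations, Inahama [I2] proves the same rate in Malliavin–Sobolev norms and for mollified densities. Huber [Hub] proves the exact rate $n^{1-4H}$ for the expected signature of the piecewise linear interpolation of fBm.

### New results

In Theorems A–C we assume $1/4<H<1/2$. Constants never depend on $n$.

**Theorem A (uniform bounds).** *Let $r\ge1$ and $V\in C_b^{r+3}$. If $H>1/3$, then $V\in C_b^{r+2}$ suffices. Set*
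$$\mathcal G_n=\max_{s\le t\text{ in }\pi_n}\ \sup_{a\in\mathbb R^m}\ \max_{L+|\beta|\le r}\big\|D^L\partial_a^\beta(\phi^n_{st}(a)-a)\big\| .$$
*There is $C$ such that for all $n$, all $p\ge1$ and all $\lambda\ge0$,*
$$\|\mathcal G_n\|_{L^p}\le \exp\big(Cp^{1/(2H)}\big),\qquad P(\mathcal G_n>e^\lambda)\le C\exp(-\lambda^{1+2H}/C).$$

**Theorem B (convergence of the derivatives).** *Let $r\ge1$, $V\in C_b^{r+4}$ and $1\le p<\infty$. For $0\le L\le r$,*
$$\Big\|\max_{t\in\pi_n}\|D^L(y^n_t-y_t)\|\Big\|_{L^p}\le Cn^{1/2-2H}.$$

Fix $\ell\ge0$ and put $[f]_j=\max_{|\beta|\le j}\sup_z(1+|z|)^{-\ell}|\partial^\beta f(z)|$. Let $\Sigma_F$ be the Malliavin matrix of a random vector $F$. Let $\nu_n$ and $\nu$ be the laws of $y^n_T$ and $y_T$.

**Theorem C (weak error and total variation).**

*(i) If $V\in C_b^6$ and $f\in C^3$, then*
$$\max_{t\in\pi_n}|Ef(y^n_t)-Ef(y_t)|\le C[f]_3\,n^{1-4H}.$$

*(ii) If $V\in C_b^\infty$ and $(\det\Sigma_{y_T})^{-1}$ has moments of all orders, then*
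$$\int(1+|z|)^\ell\,|\nu_n-\nu|(dz)\le Cn^{1-4H}.$$
*Moreover, let $\mathsf p$ be the density of $y_T$, and let $\mathsf p_n$ be the density of $y^n_T+\mathsf N/n$, where $\mathsf N$ is an independent standard normal vector. Then $\|\partial^\beta(\mathsf p_n-\mathsf p)\|_\infty\le C_\beta n^{1-4H}$ for every $\beta$.*

The non-degeneracy assumed in (ii) holds under Hörmander's condition at $a$; see [CHLT, Theorem 3.5 and its proof].

**Theorem D (sharpness).** *Take $T=1$, $d=2$, state space $\mathbb R\times\mathbb C$, $a=0$, and*
$$V_0=0,\qquad V_1=(1,0),\qquad V_2(y)=(0,e^{iy^1}).$$

*(i) If $0<H\le1/4$, then $E\|D^Ly^n_1\|^2\to\infty$ for every $L\ge1$.*

*(ii) If $1/4<H<1/2$, there is $c>0$ such that for large $n$,*
$$\|y^n_1-y_1\|_{L^2}\ge cn^{1/2-2H},\qquad E|y_1|^2-E|y_1^n|^2\ge cn^{1-4H},\qquad \|\nu_n-\nu\|_{TV}\ge cn^{1-4H}.$$

Theorem A therefore contains Theorem 1.1 of [LLT1] and extends it to the largest possible range of $H<1/2$. Theorem C(i) removes the $\varepsilon$ from [LLT2] and needs one derivative fewer of $f$, but two more of $V$. To our knowledge, Theorem B for $L\ge1$ and Theorem C(ii) are new even for $H>1/3$.

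### Method

We view the scheme as a flow driven by a discrete branched rough path of level three (compare [Gu, Ba]) and estimate it by Davie's induction [Da]. Integrability comes from the argument of Cass, Litterer and Lyons [CLL], which was applied to this scheme in [LLT2].

Following Inahama [I1], we express Hilbert norms through independent copies of the noise. We insert these copies by a rotation that preserves the law of $x$. Malliavin derivatives of all orders then become parameter derivatives of one flow, which is controlled by finitely many fBms.

For the weak error we compare the grids $\pi_n$ and $\pi_{2n}$ one step at a time. We then localize as Bally and Talay [BT] do for Brownian motion.

## 2. Preliminaries

Until Section 7 we assume $1/4<H<1/2$. Fix $\alpha\in(1/4,H)$ so close to $H$ that
$$\gamma:=\min(4\alpha,1+\alpha)>1+\kappa .$$
This is possible because $\min(4H,1+H)-\kappa=\min(2H+\frac12,\frac32-H)>1$. Put $q=2/(1+2H)$. Then $\alpha>\kappa$ and $\alpha+1/q>1$.

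A *control* on a finite grid is a superadditive function $\omega(s,t)\ge t-s$ that vanishes on the diagonal. We use basic Malliavin calculus [Nu] and the following two results.

**Discrete sewing** ([LLT1, Section 2.1]). Suppose $R$ vanishes on single steps and $|R_{st}-R_{su}-R_{ut}|\le\omega(s,t)^\rho$ with $\rho>1$. Then $|R_{st}|\le C_\rho\,\omega(s,t)^\rho$.

**Borell's inequality** ([Bo]). If a centered Gaussian vector lies in a closed set $S$ with probability at least $1/2$, then it lies outside $S+\rho B$ with probability at most $e^{-\rho^2/2}$. Here $B$ is its Cameron–Martin unit ball.

For a step function $h$ with values in a Hilbert space, extended by zero to $\mathbb R$, and for every $H<1/2$,
$$\|h\|_{\mathcal H}^2=\frac{c_H}2\iint_{\mathbb R^2}|h(u)-h(v)|^2|u-v|^{2H-2}\,du\,dv,\qquad c_H=H(1-2H).\tag{2.1}$$
Indeed, both sides equal $(t-s)^{2H}$ for $h=1_{[s,t)}$, and polarization gives the general case. Let $\mathcal H_J\subset\mathcal H$ be the closure of the step functions supported in an interval $J$.

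**Lemma 1.**

(a) *If the $J_k$ are disjoint intervals, $\mathcal K$ is a Hilbert space and $h_k\in\mathcal H_{J_k}\otimes\mathcal K$, then $\|\sum h_k\|^2\le2\sum\|h_k\|^2$.*

(b) *The Cameron–Martin unit ball of $x$ is bounded in $q$-variation.*

(c) *The path $t\mapsto E[x_t\,x^i_{uv}]$ has total variation at most $3(v-u)^{2H}$.*

Part (b) is known [FGGR]. We include a short proof.

*Proof.* (a) For step functions, at most two of the terms $h_k(u)-h_k(v)$ are nonzero. Apply (2.1) and pass to the closure.

(b) Let $h_t^i=\langle g,1_{[0,t)}e_i\rangle_{\mathcal H}$ with $\|g\|\le1$. Let $h(J_k)$ be the increments of $h$ over disjoint intervals. By (a),
$$S:=\sum|h(J_k)|^2|J_k|^{-2H}=\Big\langle g,\sum|J_k|^{-2H}h(J_k)1_{J_k}\Big\rangle\le\sqrt{2S}.$$
Thus $S\le2$, and Hölder's inequality gives $\sum|h(J_k)|^q\le S^{q/2}T^{1-q/2}$.

(c) Up to an additive constant, the only nonzero component is $\frac12(|t-u|^{2H}-|t-v|^{2H})$. It is bounded in modulus by $\frac12(v-u)^{2H}$. It is monotone on each of the three intervals cut out by $u$ and $v$. ∎

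## 3. Deterministic estimates

### 3.1 Algebra

Consider tuples $g=(\tau,X^i,X^{ij},X^{ijl},\tilde X^{ijl})$. The coordinates with $j$ indices form the *level* $g^{(j)}$ and have degree $j$. We give $\tau$ degree $3$. Each coordinate of the product $gg'$ is the sum of the corresponding coordinates of $g$ and $g'$, plus the following cross term:

| coordinate | cross term |
|---|---|
| $\tau,\ X^i$ | $0$ |
| $X^{ij}$ | $X^iX'^j$ |
| $X^{ijl}$ | $X^{ij}X'^l+X^iX'^{jl}$ |
| $\tilde X^{ijl}$ | $X^iX^jX'^l+X^iX'^{jl}+X^jX'^{il}$ |

Direct expansion shows that this product is associative. Put
$$F_{ij}=\partial V_jV_i,\qquad F_{ijl}=\partial V_lF_{ij},\qquad \tilde F_{ijl}=\tfrac12\partial^2V_l(V_i,V_j).$$
Define $\mu_g(y)=y+\bar\mu_g(y)$, where
$$\bar\mu_g=V_0\tau+V_iX^i+F_{ij}X^{ij}+F_{ijl}X^{ijl}+\tilde F_{ijl}\tilde X^{ijl}.$$

Let $V\in C_b^{r+3}$. In $\bar\mu_{g'}(y+\bar\mu_g(y))$, expand $V_1,\dots,V_d$ to order two, the $F_{jl}$ to order one, and the other coefficients to order zero, with integral remainders. Since $\partial F_{jl}V_i=F_{ijl}+\tilde F_{ijl}+\tilde F_{jil}$, the terms of degree at most three in $\mu_{g'}\circ\mu_g$ add up to $\mu_{gg'}$. Hence
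$$\mu_{g'}(\mu_g(y))-\mu_{gg'}(y)=\sum_P P(g,g')\,e_P(g,y).\tag{3.1}$$
This is a finite sum over monomials $P$ of degree at least four. For $g$ in a bounded set, the $e_P$ are bounded together with their derivatives in $(g,y)$ up to order $r$.

### 3.2 Flows with parameters

Fix a cube $U=[-1,1]^N$ and a finite-dimensional space $\mathcal P\subset C^\infty(U)$ containing the constants. Choose a finite set $\Theta\subset U$ such that restriction to $\Theta$ is injective on $\mathcal P$. By equivalence of norms,
$$\|P\|_{C^j(U)}\le C_j\,|P|,\qquad |P|:=\max_{\theta\in\Theta}|P(\theta)|,\qquad P\in\mathcal P.\tag{3.2}$$

A *driver* on a finite grid is a family of tuples $A_{st}(\theta)$ with coordinates in $\mathcal P$, with $\tau=t-s$, and with $A_{st}=A_{su}A_{ut}$. It is *controlled by* $\omega$ if $|A^{(j)}_{st}|\le\omega(s,t)^{j\alpha}$ for $j=1,2,3$. Write $\mu_{st}=\mu_{A_{st}}$. The *flow* $\phi_{st}$ of $A$ is the composition, in time order, of the maps $\mu$ over the single steps in $[s,t]$.

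All these maps are functions of $(\theta,y)$, composed in $y$ with $\theta$ fixed. Let $\iota(\theta,y)=y$. Let $\|F\|_r$ be the largest supremum norm of a partial derivative of $F$ in $(\theta,y)$ of order at most $r$. For $r\ge1$ the chain rule gives
$$\|F\circ\phi\|_r\le(1+C\|\phi-\iota\|_r)^r\,\|F\|_r,\tag{3.3}$$
$$\|F\circ\phi-F\circ\psi\|_r\le C(1+\|\phi-\iota\|_r+\|\psi-\iota\|_r)^r\,\|F\|_{r+1}\|\phi-\psi\|_r.\tag{3.4}$$
For (3.3), note that every term of $\partial^\beta(F\circ\phi)$ other than $(\partial^\beta F)\circ\phi$ contains a derivative of $\phi-\iota$. Finally, set
$$K_r(\phi)=1+\max_{s\le t}\|\phi_{st}-\iota\|_r,\qquad \mathcal N(\omega)=\max\sum_i\log(1+\omega(s_i,s_{i+1})),$$
where the second maximum is over increasing sequences of grid points.

**Lemma 2.** *Let $r\ge1$ and $V\in C_b^{r+3}$, and let $A$ be controlled by $\omega$. Put $R_{st}=\phi_{st}-\mu_{st}$. There are $c,C>0$, independent of the grid, of $A$ and of $\omega$, such that*
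$$\|R_{st}\|_r\le C\omega(s,t)^\gamma\quad\text{if }\omega(s,t)\le c,\tag{3.5}$$
$$\log K_r(\phi)\le C(1+\mathcal N(\omega)).\tag{3.6}$$

*Proof.* For $s\le u\le t$ we have the identity
$$R_{st}=R_{ut}\circ\phi_{su}+R_{su}+Q\,R_{su}+\mathcal E,\tag{3.7}$$
where
$$Q=\int_0^1(\partial_y\bar\mu_{ut})\circ(\mu_{su}+vR_{su})\,dv,\qquad\mathcal E=\mu_{ut}\circ\mu_{su}-\mu_{st}.$$
Let $w=\omega(s,t)\le c\le1$. A monomial in (3.1) is $O(w^{4\alpha})$ if it does not contain a time coordinate, and $O(w^{1+\alpha})$ if it does. By (3.2), the same bounds hold for its $\theta$-derivatives. Thus $\|\mathcal E\|_r\le Cw^\gamma$. Also $\|\bar\mu\|_{r+1}\le Cw^\alpha$ on every subinterval of $[s,t]$.

We prove (3.5) with a constant $C_*$ by induction on the number of steps, assuming $C_*c^{\gamma-\alpha}\le1$. On a single step, $R=0$. If the bound holds on $[s,u]$, then $\|R_{su}\|_r\le w^\alpha$. So (3.3) and (3.7) give
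$$\|R_{st}\|_r\le(1+Cw^\alpha)(\|R_{su}\|_r+\|R_{ut}\|_r)+Cw^\gamma,\tag{3.8}$$
with $C$ independent of $C_*$.

Let $u$ be the last grid point with $\omega(s,u)\le w/2$, and let $u'$ be its successor. By superadditivity, $\omega(u',t)\le w/2$. Apply (3.8) to $(s,u,t)$ and to $(u,u',t)$. Since $R_{uu'}=0$, we obtain
$$\|R_{st}\|_r\le\big[(1+Cc^\alpha)^2\,2^{1-\gamma}C_*+C'\big]w^\gamma .$$
Choose $c$ with $(1+Cc^\alpha)^22^{1-\gamma}<1$. Then choose $C_*$ so that the bracket is at most $C_*$. Finally decrease $c$ so that $C_*c^{\gamma-\alpha}\le1$. This proves (3.5).

For (3.6), fix $s<t$ and put $s_0=s$. Let $s_{i+1}$ be the last grid point in $(s_i,t]$ with $\omega(s_i,s_{i+1})\le c$. If there is none, let it be the successor of $s_i$. Then $\omega(s_i,s_{i+2})>c$ whenever $s_{i+2}$ is defined, so there are at most $C(1+\mathcal N(\omega))$ intervals. On each of them,
$$k_i:=1+\|\phi_{s_is_{i+1}}-\iota\|_r\le C(1+\omega(s_i,s_{i+1}))^2 .$$
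This follows from (3.5) or, for a single step, from the definition of $\mu$. By (3.3),
$$1+\|\phi_{s_it}-\iota\|_r\le Ck_i^r\,(1+\|\phi_{s_{i+1}t}-\iota\|_r).$$
Iterate and take logarithms. ∎

**Remark 3.** If $\alpha>1/3$, delete level three, give $\tau$ degree two, and expand $V_1,\dots,V_d$ and the $F_{jl}$ to one order less. For $V\in C_b^{r+2}$, formula (3.1) then holds with monomials of degree at least three. The same proof gives Lemma 2 for these truncated drivers, with $3\alpha$ in place of $\gamma$.

The next lemma compares two drivers whose relative distance on $[s,t]$ is $(\Delta/(t-s))^\kappa$. Keeping this dependence on the scale is what avoids a loss of $\varepsilon$.

**Lemma 4.** *Let $r\ge1$, $V\in C_b^{r+4}$ and $M\ge1$. Let $A$ be a driver on $\pi_n$, and let $B$ be a driver on a grid containing $\pi_n$. Suppose both are controlled by $\omega(s,t)=M(t-s)$. Put $\epsilon=(M\Delta)^\kappa$ and suppose that on $\pi_n$*
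$$A^{(1)}=B^{(1)},\qquad|A^{(j)}_{st}-B^{(j)}_{st}|\le\epsilon\,\omega(s,t)^{j\alpha-\kappa}\quad(j=2,3).$$
*Let $\phi,\psi$ be their flows and put $K=K_{r+1}(\phi)+K_{r+1}(\psi)$. Then*
$$\max_{s\le t\text{ in }\pi_n}\|\phi_{st}-\psi_{st}\|_r\le CM^2K^{2r+1}\Delta^\kappa .$$

*Proof.* Lemma 2 applies to both drivers at order $r+1$. Put $S=R^A-R^B$ and $\sigma=\gamma-\kappa>1$. We claim that, for $c$ small enough,
$$\|S_{st}\|_r\le C_*\epsilon\,w^\sigma\quad\text{if }w=\omega(s,t)\le c.\tag{3.9}$$
On a single step of $\pi_n$ we have $S=-R^B$ and $\epsilon w^\sigma=w^\gamma$. So (3.5) gives the claim there.

For a longer interval, put $\eta=\epsilon w^{-\kappa}$. On subintervals, the levels $j$ of the two drivers differ by at most $\eta w^{j\alpha}$. Hence $\|\mu^A-\mu^B\|_{r+1}\le C\eta$ on subintervals. Changing one factor at a time in (3.1) gives $\|\mathcal E^A-\mathcal E^B\|_r\le C\eta w^\gamma$. By (3.3) and (3.4),
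$$\|\phi_{su}-\psi_{su}\|_r+\|Q^A-Q^B\|_r\le C(\eta+\|S_{su}\|_r).$$
Subtracting the two identities (3.7) gives
$$\begin{aligned}S_{st}={}&S_{ut}\circ\phi_{su}+S_{su}+Q^AS_{su}+(R^B_{ut}\circ\phi_{su}-R^B_{ut}\circ\psi_{su})\\&+(Q^A-Q^B)R^B_{su}+\mathcal E^A-\mathcal E^B .\end{aligned}$$
Since $\|R^B\|_{r+1}\le Cw^\gamma$ on subintervals, it follows that
$$\|S_{st}\|_r\le(1+Cw^\alpha)(\|S_{su}\|_r+\|S_{ut}\|_r)+C\epsilon w^\sigma .$$
Take $u\in\pi_n$ in the closed middle third of $[s,t]$. Take $c$ so small that $(1+Cc^\alpha)((1/3)^\sigma+(2/3)^\sigma)<1$. Induction on the number of steps then gives (3.9) for large $C_*$.

Since $2\alpha>\kappa$, it follows that $\|\phi_{st}-\psi_{st}\|_r\le C\epsilon$ whenever $\omega(s,t)\le c$.

If $M\Delta>c$, the lemma follows from the trivial bound $\|\phi_{st}-\psi_{st}\|_r\le K$. Otherwise split $[s,t]$ into at most $CM$ grid intervals $[s_i,s_{i+1}]$ with $\omega\le c$, and write
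$$\phi_{st}-\psi_{st}=\sum_i\big(\psi_{s_{i+1}t}\circ\phi_{s_is_{i+1}}-\psi_{s_{i+1}t}\circ\psi_{s_is_{i+1}}\big)\circ\phi_{ss_i}.$$
By (3.3) and (3.4), each summand has norm at most $CK^{2r+1}\epsilon$. ∎

## 4. The driver of the scheme

For a path $z$, let $X^n(z)$ be the driver on $\pi_n$ whose single steps are
$$X^n_{t_kt_{k+1}}(z)=\big(\Delta,\ z^i_{t_kt_{k+1}},\ \tfrac12\Delta^{2H}\delta_{ij},\ 0,\ 0\big).$$
Its flow is exactly the scheme driven by $z$. Its level $j$ is a polynomial in $z$ of degree at most $j$.

We use the following facts about the canonical lift of fBm ([CQ], [FV, Chapter 15]).

* The iterated integrals $\mathbf x^{(j)}_{st}$, $j\le3$, are $L^2$-limits of those of piecewise linear interpolations. They satisfy Chen's relations and the shuffle relations.
* We have $\|\mathbf x^{(j)}_{st}\|_{L^2}\le C(t-s)^{jH}$.
* The supremum of $|\mathbf x^{(j)}_{st}|/(t-s)^{j\alpha}$ over $s<t$ has moments of all orders.

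In particular $E\mathbf x^{ij}_{st}=\frac12(t-s)^{2H}\delta_{ij}$, and
$$\mathbf X_{st}=\big(t-s,\ x^i_{st},\ \mathbf x^{ij}_{st},\ \mathbf x^{ijl}_{st},\ \mathbf x^{ijl}_{st}+\mathbf x^{jil}_{st}\big)$$
is a driver on every grid.

For $V\in C_b^4$, the step-three Euler estimate [FV, Chapter 10], applied to the lift of $(t,x_t)$, gives
$$|y_t-\mu_{\mathbf X_{st}}(y_s)|\le C(x)(t-s)^\gamma,\qquad C(x)<\infty\ \text{a.s.}\tag{4.1}$$
Here the iterated integrals of length at least two that involve time are $O((t-s)^{1+\alpha})$ and have been put into the remainder.

**Lemma 5.** *There are random variables $\Lambda_n(x)$, bounded in every $L^p$, such that for $s<t$ in $\pi_n$ and $j\le3$,*
$$|X^{n,(j)}_{st}(x)-\mathbf X^{(j)}_{st}|\le\Lambda_n\Delta^\kappa(t-s)^{j\alpha-\kappa},\qquad|X^{n,(j)}_{st}(x)|+|\mathbf X^{(j)}_{st}|\le\Lambda_n(t-s)^{j\alpha}.$$

*Proof.* Let $\mathsf d=X^n(x)-\mathbf X$, coordinatewise. Its first level vanishes. For any partition of $[s,t]$ into grid intervals $[u,v]$, the product rule gives
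$$\begin{aligned}
\mathsf d^{ij}_{st}&=\sum\mathsf d^{ij}_{uv},\\
\mathsf d^{ijl}_{st}&=\sum\big(\mathsf d^{ijl}_{uv}+x^i_{su}\mathsf d^{jl}_{uv}+\mathsf d^{ij}_{uv}x^l_{vt}\big),\\
\tilde{\mathsf d}^{ijl}_{st}&=\sum\big(\tilde{\mathsf d}^{ijl}_{uv}+x^i_{su}\mathsf d^{jl}_{uv}+x^j_{su}\mathsf d^{il}_{uv}\big).
\end{aligned}\tag{4.2}$$

First take the partition into single steps $J=[u,v)$. Let $I_l$ denote the multiple Wiener integral. The variable $\mathsf d^{ij}_{uv}$ is centered, so it equals $I_2(f)$ with $f\in\mathcal H_J^{\otimes2}$ symmetric and $\|f\|\le C\Delta^{2H}$. The coordinates of $\mathsf d^{(3)}_{uv}$ lie in the sum of the first and third chaoses over $\mathcal H_J$, and have norm at most $C\Delta^{3H}$.

The product formula reads $I_2(f)I_1(h)=I_3(f\otimes h)+2I_1(f\otimes_1h)$, and here $f\otimes_1h\in\mathcal H_J$. So every summand of level $j$ in (4.2) has the form $\sum_{l=1}^3I_l(f_{J,l})$, with unsymmetrized kernels
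$$f_{J,l}\in\mathcal H_J\otimes\mathcal H^{\otimes(l-1)},\qquad\|f_{J,l}\|\le C\Delta^{2H}(t-s)^{(j-2)H}.$$
There are $(t-s)/\Delta$ summands. Lemma 1(a) and hypercontractivity give
$$\|\mathsf d^{(j)}_{st}\|_{L^p}\le C_p\Big(\frac{t-s}\Delta\Big)^{1/2}\Delta^{2H}(t-s)^{(j-2)H}=C_p\Delta^\kappa(t-s)^{jH-\kappa}.$$

Call $[k2^l\Delta,(k+1)2^l\Delta]\subset[0,T]$, with integers $k,l\ge0$, a dyadic block. Let $\Lambda'$ be the maximum of $|\mathsf d^{(j)}_{uv}|\Delta^{-\kappa}(v-u)^{\kappa-j\alpha}$ over dyadic blocks $[u,v]$ and $j=2,3$. If $p(H-\alpha)>1$, then
$$E(\Lambda')^p\le C\sum_{l:\,2^l\Delta\le T}(2^l\Delta)^{p(H-\alpha)-1}\le C .$$
Every grid interval can be partitioned into dyadic blocks with at most two of each length. Apply (4.2) to this partition and sum the geometric series. This gives the first bound, with constant $C\Lambda'(1+\|x\|_{\alpha\text{-H\"ol}})$. The second bound follows from the first, since $\Delta\le t-s$. ∎

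The driver $X^n(z)$ is controlled by
$$\omega_z(s,t)=(t-s)+\max\sum_{[u,v]}\ \sum_{j=1}^3|X^{n,(j)}_{uv}(z)|^{1/(j\alpha)},$$
where the maximum is over grid partitions of $[s,t]$.

**Lemma 6.** *For each $\rho_0$ there are $c,C>0$ such that*
$$E\exp\big(c\,\mathcal N(\omega_{x+h})^{1+2H}\big)\le C$$
*for all $n$ and all deterministic paths $h$ with $\|h\|_{q\text{-var}}\le\rho_0$.*

*Proof.* We first show that for arbitrary paths $z$ and $h$,
$$\mathcal N(\omega_{z+h})\le C\big(\omega_z(0,T)+\|h\|^q_{q\text{-var}}\big).\tag{4.3}$$
Put $\bar\omega(s,t)=\omega_z(s,t)+\|h\|^q_{q\text{-var};[s,t]}$, and expand $X^{n,(j)}(z+\lambda h)=\sum_{i=0}^j\lambda^iA^{j,i}$. We claim that
$$|A^{j,i}_{st}|\le C\bar\omega(s,t)^{(j-i)\alpha+i/q}.$$
This is clear if $i=0$ or $j=1$. In the other cases $A^{j,i}$ vanishes on single steps. Moreover, $A^{j,i}_{st}-A^{j,i}_{su}-A^{j,i}_{ut}$ is a sum of products of coefficients of lower level, whose index pairs add up to $(j,i)$. The claimed exponent is at least $\alpha+1/q>1$. So the claim follows by induction on $j$ and discrete sewing.

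Consequently $\omega_{z+h}\le C(\bar\omega+\bar\omega^{1/(q\alpha)})$. Since $1/(q\alpha)>1$, this implies $\log(1+\omega_{z+h})\le C\bar\omega$. Summing over a partition gives (4.3).

By Lemma 5 there is $C_0$, independent of $n$, with $P(\omega_x(0,T)\le C_0)\ge1/2$. Apply Borell's inequality to the vector $(x_t)_{t\in\pi_n}$, and use Lemma 1(b) and (4.3). This gives
$$P\big(\mathcal N(\omega_{x+h})>C(1+\rho^q)\big)\le e^{-\rho^2/2}\qquad(\rho\ge0).$$
Since $2/q=1+2H$, the lemma follows. ∎

## 5. Proofs of Theorems A and B

Let $b_1,\dots,b_L$ be independent copies of $x$, and let $\hat E$ denote expectation over them. Let $h_1,\dots,h_{L'}$ be deterministic paths of $q$-variation at most $1$. For $\theta=(\vartheta,\lambda)\in U=[-1,1]^{L+L'}$ set
$$z^\theta=\frac{x+\sum_{l=1}^L\vartheta_lb_l}{\sqrt{1+|\vartheta|^2}}+\sum_{l=1}^{L'}\lambda_lh_l .$$
**For each fixed $\vartheta$, the first term is again a fBm.**

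The coordinates of $X^n_{st}(z^\theta)$ are polynomials of degree at most three in the functions $(1+|\vartheta|^2)^{-1/2}$, $\vartheta_l(1+|\vartheta|^2)^{-1/2}$ and $\lambda_l$. Let $\mathcal P$ be the space of all such polynomials. Then $\mathcal P$ and $\Theta$ depend only on $L$ and $L'$.

Let $F$ be a $C^L$ function of finitely many values of a path, with polynomially bounded derivatives. Then
$$\|D^LF(x)\|^2=\hat E\,\Big|\partial_{\vartheta_1}\cdots\partial_{\vartheta_L}F(z^\theta)\big|_{\theta=0}\Big|^2.\tag{5.1}$$
Indeed, at $\theta=0$ we have $\partial_{\vartheta_l}z^\theta=b_l$, and the mixed derivatives of $z^\theta$ taken once in each of two or more distinct $\vartheta_l$ vanish. So the derivative in (5.1) is the $L$-th differential $d^LF(x)[b_1,\dots,b_L]$. Expanding its square and using the covariance of the $b_l$ gives the definition of $\|D^LF\|^2$.

**Proposition 7.** *Let $r\ge1$, and let $\phi$ and $\psi$ be the flows of $X^n(z^\theta)$ and $X^{2n}(z^\theta)$.*

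(a) *Under the hypotheses of Theorem A, $\|K_r(\phi)\|_{L^p}\le\exp(Cp^{1/(2H)})$ for all $p\ge1$, uniformly in $n$ and in the $h_l$.*

(b) *If $V\in C_b^{r+4}$ and $L'=0$, then*
$$\Big\|\max_{s\le t\text{ in }\pi_n}\|\phi_{st}-\psi_{st}\|_r\Big\|_{L^p}\le C_pn^{-\kappa}.$$

*Proof.* (a) The driver is controlled by $\omega=\sum_{\theta\in\Theta}\omega_{z^\theta}$, and $\mathcal N(\omega)\le\sum_{\theta\in\Theta}\mathcal N(\omega_{z^\theta})$. By Lemma 6 and Hölder's inequality, $E\exp(c\,\mathcal N(\omega)^{1+2H})\le C$ for some $c>0$. By (3.6) and Young's inequality,
$$p\log K_r(\phi)\le c\,\mathcal N(\omega)^{1+2H}+Cp^{1+1/(2H)}.$$
This proves (a) for $V\in C_b^{r+3}$. If $H>1/3$ and $V\in C_b^{r+2}$, take $\alpha>1/3$ and use Remark 3. Deleting level three does not change the flow, because that level vanishes on single steps.

(b) For each $\theta\in\Theta$, apply Lemma 5 to the fBm $z^\theta$ on both grids. By the triangle inequality, the hypotheses of Lemma 4 hold with
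$$M=\Big(1+\sum_{\theta\in\Theta}\big(\Lambda_n(z^\theta)+\Lambda_{2n}(z^\theta)\big)\Big)^{1/\alpha}.$$
Conclude by (a) at order $r+1$ and Hölder's inequality. ∎

**Proof of Theorem A.** Take $L'=0$. For $L+|\beta|\le r$, formula (5.1) gives
$$\|D^L\partial_a^\beta(\phi^n_{st}(a)-a)\|\le C\big(\hat EK_r(\phi)^2\big)^{1/2},$$
simultaneously for all $s$, $t$ and $a$. Proposition 7(a) and Jensen's inequality give the moment bound. For large $\lambda$, Markov's inequality with $p=(\lambda/2C)^{2H}$ gives the tail bound. For the remaining $\lambda$, enlarge $C$. ∎

**Proof of Theorem B.** By (5.1) and Proposition 7(b), for $L\le r$,
$$\Big\|\max_{t\in\pi_n}\|D^L(y^n_t-y^{2n}_t)\|\Big\|_{L^p}\le Cn^{-\kappa}.$$
Sum this over $n,2n,4n,\dots$. For $t\in\pi_n$, the sequence $y_t^{2^jn}$ converges in $\mathbb D^{r,p}$, and the stated estimate holds with its limit in place of $y_t$. It remains to identify the limit.

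Work without parameters, and let $\bar\phi^n$ be the flow of $\mathbf X$ restricted to $\pi_n$. By (3.6) and the Hölder bounds on $\mathbf X$, we have $\sup_nK_2(\bar\phi^n)<\infty$ almost surely. Lemmas 4 and 5 and Proposition 7(a) then give $\max_t|y^n_t-\bar\phi^n_{0t}(a)|\to0$ in probability. Finally, by (4.1),
$$|y_t-\bar\phi^n_{0t}(a)|\le\sum_{t_k<t}\big|\bar\phi^n_{t_{k+1}t}(y_{t_{k+1}})-\bar\phi^n_{t_{k+1}t}\big(\mu_{\mathbf X_{t_kt_{k+1}}}(y_{t_k})\big)\big|\le C(x)\,n\Delta^\gamma\to0 .$$
So the limit is $y_t$. ∎

## 6. Proof of Theorem C

Let $V\in C_b^{r+4}$ with $r\ge2$. Let $\phi$ and $\psi$ be the flows of the schemes on $\pi_n$ and $\pi_{2n}$. Write $\phi_k=\phi_{t_kt_{k+1}}$ and $\psi_k=\psi_{t_kt_{k+1}}$.

### Step 1: the local error

Let $\xi,\xi'$ be the increments of $x$ over the two halves of $[t_k,t_{k+1}]$. Put $\zeta=(\xi,\xi')\in\mathbb R^{2d}$ and $c_{ij}=E\zeta_i\zeta_j=O(\Delta^{2H})$. Set
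$$\tilde W=2^{-2H}W+\tfrac12\Delta^{1-2H}V_0,\qquad u=V_i(y)\xi^i+\Delta^{2H}\tilde W(y).$$
By the definition of the scheme,
$$\psi_k(y)-\phi_k(y)=\big(V_j(y+u)-V_j(y)\big)\xi'^j+\Delta^{2H}\big(\tilde W(y+u)-\tilde W(y)\big)-(1-2^{1-2H})\Delta^{2H}W(y).$$
Since $E\xi^i\xi'^j=\frac12(1-2^{1-2H})\Delta^{2H}\delta_{ij}$, the last term equals $-F_{ij}(y)E\xi^i\xi'^j$.

Expand $V_j$ to order one and $\tilde W$ to order zero, with integral remainders. This writes $\phi_k(y)-\psi_k(y)$ as a finite sum of terms $P\,g(\zeta,y)$, where $P$ is one of
$$\zeta_i\zeta_j-c_{ij},\qquad\zeta_i\zeta_j\zeta_l,\qquad\Delta^{2H}\zeta_i,\qquad\Delta^{4H}.\tag{6.1}$$
Each $g$ and its derivatives up to order $r$ are bounded by a polynomial in $|\zeta|$, uniformly in $n$ and $y$.

### Step 2: telescoping

Fix $t\in\pi_n$. For $t_k<t$ and $v\in[0,1]$ put
$$Y=y^n_{t_k},\quad e=\phi_k(Y)-\psi_k(Y),\quad Y_v=\psi_k(Y)+ve,\quad\Psi=\psi_{t_{k+1}t},\quad Z_{k,v}=\Psi(Y_v).$$
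Then $Z_{0,0}=y^{2n}_t$ and $Z_{k,1}=Z_{k+1,0}$, and the last $Z_{k,1}$ is $y^n_t$. Therefore
$$Ef(y^n_t)-Ef(y^{2n}_t)=\sum_k\int_0^1E\big[\partial f(Z_{k,v})\,\partial\Psi(Y_v)\,e\big]\,dv.\tag{6.2}$$

Consider families $G$ of functions of the path on $\pi_{2n}$, indexed by $(n,t,k,v)$. Call such a family *$r$-tame* if, for all $L,L'$ and $p$, the $C^r(U)$ norm of $\theta\mapsto G(z^\theta)$ is bounded in $L^p$, uniformly in the indices and in the $h_l$. Tame families have three properties.

* Sums and products of $r$-tame families are $r$-tame.
* The derivative of an $r$-tame family along deterministic paths of uniformly bounded $q$-variation is $(r-1)$-tame. To see this, add a fixed multiple of the direction to the list of $h_l$.
* By (5.1), an $r$-tame family is bounded in every $\mathbb D^{r,p}$.

By Proposition 7(a) at order $r+1$ and the chain rule, the families $Y$, $Y_v$, $Z_{k,v}$, $\partial\Psi(Y_v)$ and $g(\zeta,Y)$ are $r$-tame.

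### Step 3: Gaussian integration by parts

Let $\nabla_i$ be the derivative along the path $s\mapsto\Delta^{-2H}E[x_s\zeta_i]$. By Lemma 1(c), this path has $q$-variation at most $3$. Finite-dimensional Gaussian integration by parts gives $E[\zeta_iG]=\Delta^{2H}E[\nabla_iG]$. Hence
$$\begin{aligned}
E[(\zeta_i\zeta_j-c_{ij})G]&=\Delta^{4H}E[\nabla_i\nabla_jG],\\
E[\zeta_i\zeta_j\zeta_lG]&=\Delta^{4H}E\big[\Delta^{-2H}(\zeta_j\zeta_l\nabla_iG+c_{ij}\nabla_lG+c_{il}\nabla_jG)\big],\\
E[\Delta^{2H}\zeta_iG]&=\Delta^{4H}E[\nabla_iG].
\end{aligned}$$
So each of the four types in (6.1) yields a factor $\Delta^{4H}$.

Assume $[f]_3<\infty$ and apply these identities in (6.2) with $G=\partial f(Z_{k,v})\,\partial\Psi(Y_v)\,g(\zeta,Y)$. For fixed $n$ this is a $C^2$ function with polynomially bounded derivatives, so the integrations by parts are justified. The variables $\Delta^{-2H}\zeta_j\zeta_l$ are bounded in all Malliavin–Sobolev norms. We obtain
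$$Ef(y^n_t)-Ef(y^{2n}_t)=\Delta^{4H}\sum_k\sum_{|\beta|\le3}\int_0^1E\big[\partial^\beta f(Z_{k,v})\,\Gamma_{k,v,\beta}\big]\,dv.\tag{6.3}$$
The weights $\Gamma_{k,v,\beta}$ do not depend on $f$ and are uniformly bounded in every $\mathbb D^{r-2,p}$.

With $r=2$, the right side of (6.3) is at most $C[f]_3n^{1-4H}$ in modulus. Sum over $n,2n,4n,\dots$ and use Theorem B to pass to the limit. This proves (i).

### Step 4: localization

Now assume the hypotheses of (ii) and take $t=T$. The $Z_{k,v}$, the weights $\Gamma_{k,v,\beta}$ and $y_T$ are bounded in all Malliavin–Sobolev norms. We have $y_T^{2n}=\Psi(\psi_{0t_{k+1}}(a))$ and
$$Y_v-\psi_{0t_{k+1}}(a)=(\phi_{0t_{k+1}}-\psi_{0t_{k+1}})(a)-(1-v)(\phi_k-\psi_k)(Y).$$
So Proposition 7, the chain rule, (5.1) and Theorem B give
$$\|Z_{k,v}-y_T\|_{\mathbb D^{1,p}}\le C_pn^{-\kappa}.$$

Let $Z$ be one of the $Z_{k,v}$, or $y_T$, and put $\varrho=\det\Sigma_Z/\det\Sigma_{y_T}$. Then $\varrho$ is bounded in all Malliavin–Sobolev norms, and $\|\varrho-1\|_{L^p}\le C_pn^{-\kappa}$. Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,\frac14]$ and $1$ on $[\frac12,\infty)$. By Markov's inequality,
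$$P(\chi(\varrho)\ne1)\le C_Jn^{-J}\quad\text{for every }J.\tag{6.4}$$

Let $\Gamma$ be bounded in all Malliavin–Sobolev norms, and let $f$ be smooth with all $[f]_j$ finite. We claim that
$$\big|E[\partial^\beta f(Z)\,\Gamma\,\chi(\varrho)]\big|\le C_\beta[f]_0 .\tag{6.5}$$
To prove this, set
$$\chi_1(s)=\frac{\chi(s)}s,\qquad u_i=\frac{\Gamma}{\det\Sigma_{y_T}}\sum_{j=1}^m(\operatorname{adj}\Sigma_Z)_{ij}\,DZ^j .$$
Then $\partial_if(Z)\,\Gamma\chi(\varrho)=\langle Df(Z),\chi_1(\varrho)u_i\rangle$. With $\delta$ the divergence operator, duality gives
$$E[\partial_if(Z)\,\Gamma\chi(\varrho)]=E\big[f(Z)\big(\chi_1(\varrho)\,\delta(u_i)-\chi_1'(\varrho)\langle D\varrho,u_i\rangle\big)\big].$$
By Meyer's inequalities, $\delta(u_i)$ is bounded in all Malliavin–Sobolev norms, and so is $\langle D\varrho,u_i\rangle$. Both $\chi_1$ and $\chi_1'$ lie in $C_b^\infty$ and vanish on $(-\infty,\frac14]$. The argument can therefore be iterated, which proves (6.5).

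Apply (6.3) to $\partial^\beta f$ and insert $1=\chi(\varrho)+(1-\chi(\varrho))$. Bound the first part by (6.5), and the second by (6.4) and the Cauchy–Schwarz inequality. Summing over $n,2n,\dots$ gives
$$|E\partial^\beta f(y^n_T)-E\partial^\beta f(y_T)|\le Cn^{1-4H}[f]_0+C_Jn^{-J}[f]_{|\beta|+3}.\tag{6.6}$$

### Step 5: smoothing

For measurable $f$ with $[f]_0<\infty$, let $f_n(z)=Ef(z+\mathsf N/n)$. Then $[f_n]_j\le C_jn^j[f]_0$. So (6.6) with $J=|\beta|+4$ gives
$$|E\partial^\beta f_n(y^n_T)-E\partial^\beta f_n(y_T)|\le C_\beta n^{1-4H}[f]_0 .\tag{6.7}$$

Let $f\in C_c^\infty$ and $Z\in\{y^n_T,y_T\}$. Then
$$E[\chi(\varrho)(f_n-f)(Z)]=\frac1n\int_0^1E\big[\chi(\varrho)\,\partial f(Z+v\mathsf N/n)\,\mathsf N\big]\,dv .$$
Apply (6.5) conditionally on $\mathsf N$, and use (6.4) for the part with $1-\chi(\varrho)$. This gives $|E(f_n-f)(Z)|\le C[f]_0/n$. Since $4H-1<1$, combining this with (6.7) yields
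$$|Ef(y^n_T)-Ef(y_T)|\le Cn^{1-4H}[f]_0.$$
Taking the supremum over $f\in C_c^\infty$ with $[f]_0\le1$ proves the weighted total variation bound.

For the densities, apply (6.7) to the indicator $f$ of $\prod_i[z_i,\infty)$. Then $\partial_1\cdots\partial_mf_n=\rho_n(\cdot-z)$, where $\rho_n$ is the density of $\mathsf N/n$. Hence $\|\partial^\beta(\mathsf p_n-\mathsf p*\rho_n)\|_\infty\le C_\beta n^{1-4H}$. The density of a smooth non-degenerate functional is a Schwartz function [Nu, Section 2.1], so $\|\partial^\beta(\mathsf p*\rho_n-\mathsf p)\|_\infty\le C_\beta/n$. This proves (ii). ∎

## 7. Proof of Theorem D

In this example $W=0$, and $V_1,V_2,[V_1,V_2]$ span the state space at every point. Write $\underline u=\lfloor nu\rfloor/n$. The scheme is $y^n_1=(x^1_1,\Xi_n)$, where
$$\Xi_n=\sum_ke^{ix^1_{t_k}}\,x^2_{t_kt_{k+1}}.$$
Given $x^1$, this is the Wiener integral against $x^2$ of $h_n(u)=e^{ix^1_{\underline u}}1_{[0,1)}(u)$. Put $G(s)=1-e^{-s^{2H}/2}$. For $u,v\in[0,1)$,
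$$E|h_n(u)-h_n(v)|^2=2G(|\underline u-\underline v|).$$

**Divergence for $H\le1/4$.** Consider the component of $D^L\Xi_n$ with $L-1$ derivatives in $x^1$ and one in $x^2$. It is the Hilbert-valued step function
$$u\mapsto i^{L-1}h_n(u)\,1_{[0,\underline u)}^{\otimes(L-1)}.$$
Let $\mathsf R$ be the covariance function of fBm, which is positive on $(0,1]^2$. The mean squared increment of the step function between $u$ and $v$ is
$$\mathsf R(\underline u,\underline u)^{L-1}+\mathsf R(\underline v,\underline v)^{L-1}-2\mathsf R(\underline u,\underline v)^{L-1}\big(1-G(|\underline u-\underline v|)\big).$$
By the Cauchy–Schwarz inequality, this is at least $2\mathsf R(\underline u,\underline v)^{L-1}G(|\underline u-\underline v|)$. By (2.1) and Fatou's lemma,
$$\liminf_nE\|D^L\Xi_n\|^2\ge c_H\iint_{[0,1]^2}\mathsf R(u,v)^{L-1}G(|u-v|)\,|u-v|^{2H-2}\,du\,dv .$$
Near the diagonal and away from the origin, the integrand is of order $|u-v|^{4H-2}$. So the integral is infinite when $H\le1/4$. This proves (i).

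**The strong error.** Now let $H>1/4$ and write $y_1=(x^1_1,\Xi)$. Apply (2.1) to $h_{n'}-h_n$, and keep only the squares $[t_k,t_{k+1})^2$, on which $h_n(u)=h_n(v)$. Let $n'\to\infty$. Theorem B and Fatou's lemma give
$$E|\Xi-\Xi_n|^2\ge c_H\,n\iint_{[0,1/n]^2}G(|u-v|)\,|u-v|^{2H-2}\,du\,dv\ge cn^{1-4H}.$$

**The weak error.** Let $g(s)=(1-s)G(s)$, and let $g_n$ be its piecewise linear interpolation on $\pi_n$. By (2.1),
$$E|\Xi_n|^2=1+c_H\iint_{[0,1]^2}G(|\underline u-\underline v|)\,|u-v|^{2H-2}\,du\,dv=1+2c_H\int_0^1g_n(s)\,s^{2H-2}\,ds .$$
For the second equality, note that there are $n-j$ pairs of cells at lag $j$. On each such pair, the image of Lebesgue measure under $s=u-v$ has density $(\Delta-|s-j\Delta|)_+$.

The function $G$ is increasing and concave, so $g''=(1-s)G''-2G'<0$. Hence $0\le g_n\le g$. By dominated convergence and Theorem B, the same formula holds for $E|\Xi|^2$ with $g$ in place of $g_n$. Therefore
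$$E|\Xi|^2-E|\Xi_n|^2\ge2c_H\int_0^\Delta\Big(g(s)-\frac s\Delta\,g(\Delta)\Big)s^{2H-2}\,ds\sim c_H\Big(\frac1{4H-1}-\frac1{2H}\Big)n^{1-4H}.$$
The constant is positive because $H<1/2$. The first coordinates of $y_1$ and $y_1^n$ agree, so this is the second bound in (ii).

**Total variation.** By the Cauchy–Schwarz inequality and Theorem C(ii) with $\ell=4$,
$$cn^{1-4H}\le\int|z|^2\,|\nu_n-\nu|(dz)\le\|\nu_n-\nu\|_{TV}^{1/2}\,\big(Cn^{1-4H}\big)^{1/2}.$$
This gives the last bound. ∎
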